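\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[H\"older dependence of the Bergman kernels]
{A short proof of the H\"older parameter dependence of the Bergman kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_t(z,w)$ be the Bergman kernels of a family of bounded hyperconvex
domains which is H\"older continuous of order $\alpha$ in the sense of
B.-Y. Chen. We give a short proof of Chen's theorem on the H\"older continuity
of $K_t(z,w)$ in $t$, with the optimal order $\alpha$. It uses only
H\"ormander's basic existence theorem, on a Cartesian power of the domain.
\end{abstract}

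\maketitle

\section{Introduction}

Let $\Omega_t\subset{\mathbb C}^n$, $-1<t<1$, be bounded domains with Bergman
kernels $K_t(z,w)$, and let
$$
{\mathcal D}=\{(z,t): -1<t<1,\ z\in\Omega_t\}
$$
be their total set. For $S\subset{\mathcal D}$ we write
$S_t=\{z:(z,t)\in S\}$. A negative continuous function $\rho$ on a domain is
called an exhaustion if $\{\rho\le-\varepsilon\}$ is compact for all
$\varepsilon>0$. Chen measures how fast the domains move by means of such
functions.

\begin{definition}[cf. \cite{Chen15}]\label{def:Holder}
Let $\alpha>0$, and let $\rho_t$ be a negative exhaustion of $\Omega_t$, with
$\rho_t(z)$ continuous on ${\mathcal D}$. The family $\{\Omega_t\}$ is called
$\rho_t$-H\"older continuous of order $\alpha$ if to every $\gamma>0$ there
correspond $b_\gamma,c_\gamma>0$ with
$$
\{-\rho_t>b_\gamma|t-s|^\alpha\}\subset\{-\rho_s>\gamma|t-s|^\alpha\}
\quad\text{whenever }|t-s|\le c_\gamma.
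$$
\end{definition}

We shall give a new proof of the following result.

\begin{theorem}[Chen]\label{th:main}
Assume that $\{\Omega_t\}$ is $\rho_t$-H\"older continuous of order $\alpha$
and that each $\rho_t$ is plurisubharmonic (psh). Then ${\mathcal D}$ is open,
and for every compact set $S\subset{\mathcal D}$ there is a constant $C_S$
such that
$$
|K_t(z,w)-K_s(z,w)|\le C_S\,|t-s|^\alpha
$$
for all $t,s\in(-1,1)$ and $z,w\in S_t\cap S_s$. In particular, $K_t(z,w)$ is
H\"older continuous in $t$ of every order $\beta\le\alpha$.
\end{theorem}

The case $\beta<\alpha$ is the main theorem of \cite{Chen15} (Theorem 1.4
there). Its proof iterates a weighted estimate of Berndtsson for
$L^2$-minimal solutions of the $\bar\partial$-equation to obtain boundary
decay of the kernel, and then solves a further $\bar\partial$-equation to
compare two kernels. The case $\beta=\alpha$ was left open in \cite{Chen15}.
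It is proved in Chen's recent lectures \cite[Proposition 3.4.11]{Chen26} by
using convexity of Bergman kernels in a parameter. Such convexity comes from
the theorem of Maitani--Yamaguchi \cite{MY} and Berndtsson
\cite{Berndtsson06} on psh variation. That theorem is in turn proved either
by differentiating weighted kernels twice in the parameter, applying
H\"ormander's estimate and passing to a limit, or by an Ohsawa--Takegoshi
extension theorem (see \cite{GuanZhou}, \cite{DWZZ}).

The proof below needs no variation theorem, extension theorem, twisted
estimate or boundary decay, and $\rho_t$ is never differentiated or
regularized. We cut off a holomorphic function in an arbitrary way and correct
its $m$-fold tensor power by H\"ormander's theorem. The derivative of the
cut-off function and H\"ormander's constant cost only a factor $O(m^3)$, which
disappears on taking $m$-th roots.

This tensor power trick is borrowed from B\l ocki \cite{Blocki}, who combined
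it with the Donnelly--Fefferman estimate to bound the Bergman kernel from
below in terms of sublevel sets of the pluricomplex Green function. For related
uses of Cartesian powers see \cite{Berndtsson98}, \cite{DWZZ} and
\cite{XuZhou}. The idea of comparing $K_t$ and $K_s$ with the kernel of a
common subset is taken from \cite{Chen15}. Our key inequality, Proposition
\ref{prop:key}, can also be deduced from Berndtsson's theorem; the
contribution of this note is its direct proof.

\section{H\"ormander's estimate and the reproducing property}

We shall use H\"ormander's theorem in the following form. Note that the
dimension does not enter the estimate.

\begin{theorem}[cf. \cite{Hormander}, Theorem 4.4.2]\label{th:Hormander}
Let $U\subset{\mathbb C}^N$ be a pseudoconvex open set and $\varphi$ a psh
function on $U$. If $v=\sum v_j\,d\bar Z_j$ is $\bar\partial$-closed and
$\int_U|v|^2e^{-\varphi}<\infty$, where $|v|^2=\sum|v_j|^2$, then
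$\bar\partial u=v$ has a solution $u\in L^2_{\rm loc}(U)$ with
$$
\int_U|u|^2e^{-\varphi}(1+|Z|^2)^{-2}\le\int_U|v|^2e^{-\varphi}.
$$
\end{theorem}

For a bounded open set $U\subset{\mathbb C}^n$, connected or not, let $A^2(U)$
be the space of $L^2$ holomorphic functions and $K_U(z,w)$ its reproducing
kernel. Recall that
$$
K_U(w):=K_U(w,w)=\sup\{|f(w)|^2:f\in A^2(U),\ \|f\|_{L^2(U)}\le1\}.
$$
If $B\subset U$ is an open ball with center $w$ and volume $|B|$, then
$0<K_U(w)\le K_B(w)=1/|B|$. Using $|f(w)|^2\le K_U(w)\int_U|f|^2$ in one
factor after another, we get
\begin{equation}\label{eq:product}
|F(w,\dots,w)|^2\le K_U(w)^m\int_{U^m}|F|^2,\qquad F\in{\mathcal O}(U^m).
\end{equation}

The next lemma expresses the classical fact that $K_D-K_\Omega$ is a positive
semidefinite kernel (cf. \cite{Aronszajn}; see also the inequalities of
Bergman--Schiffer and Xu Wang in \cite[\S\,1.1]{Chen26}).

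\begin{lemma}\label{lm:offdiagonal}
If $D\subset\Omega$ are bounded open sets and $z,w\in D$, then
$$
|K_D(z,w)-K_\Omega(z,w)|\le
\big(K_D(z)-K_\Omega(z)\big)^{1/2}\big(K_D(w)-K_\Omega(w)\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Extend $K_D(\cdot,w)$ by zero to $\Omega$ and set
$h_w=K_D(\cdot,w)-K_\Omega(\cdot,w)$. When $\int_\Omega h_w\overline{h_z}$ is
expanded, both mixed terms equal $-K_\Omega(z,w)$ by the reproducing property
on $D$. Hence
$$
\int_\Omega h_w\overline{h_z}=K_D(z,w)-K_\Omega(z,w),
$$
and the assertion is the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

\begin{proposition}\label{prop:key}
Let $\rho$ be a negative continuous psh exhaustion of a bounded domain
$\Omega\subset{\mathbb C}^n$, and let $0<\varepsilon<a$. Let $D$ be an open
set with $\{\rho\le-\varepsilon\}\subset D\subset\Omega$, and let
$B\subset\{\rho\le-a\}$ be an open ball with center $w$. Then
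\begin{equation}\label{eq:key}
K_D(w)\le K_\Omega(w)^{1-\varepsilon/a}\,|B|^{-\varepsilon/a}
\le K_\Omega(w)+\frac{\varepsilon}{a|B|}.
\end{equation}
\end{proposition}

\begin{proof}
Set $k=K_\Omega(w)$. As $0<k|B|\le1$, there is a number $p\ge0$ with
$$
e^{-pa}=k|B|.
$$
Let $f\in A^2(D)$ have norm at most $1$. Take any $\chi\in C_0^\infty(D)$ with
$0\le\chi\le1$ and $\chi=1$ on the compact set $\{\rho\le-\varepsilon\}$, and
set $g=\chi f\in C^\infty_0(\Omega)$. For $m\ge1$ and
$Z=(z_1,\dots,z_m)\in\Omega^m$, set
$$
G(Z)=g(z_1)\cdots g(z_m),\qquad \varphi(Z)=mp\,\max_j\rho(z_j).
$$
The domain $\Omega$ is pseudoconvex, hence so is $\Omega^m$, and $\varphi\le0$
is psh there. By Fubini's theorem,
$$
\int_{\Omega^m}|G|^2\le1,\qquad
\int_{\Omega^m}|\bar\partial G|^2\le m\int_\Omega|\bar\partial g|^2.
$$
We have $\bar\partial G=0$ on $\{\rho<-\varepsilon\}^m$, and
$e^{-\varphi}\le e^{mp\varepsilon}$ on the rest of $\Omega^m$. Also
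$|Z|^2\le mR^2$ on $\Omega^m$, where $R=\sup_\Omega|z|$. Thus Theorem
\ref{th:Hormander} gives a solution of $\bar\partial u=\bar\partial G$ with
$$
\int_{\Omega^m}|u|^2e^{-\varphi}
\le(1+mR^2)^2\,m\,e^{mp\varepsilon}\int_\Omega|\bar\partial g|^2
\le Cm^3e^{mp\varepsilon}=:M^2,
$$
where $C\ge1$ is independent of $m$. In particular $M\ge 1$.

We now apply (\ref{eq:product}) twice at the point $W=(w,\dots,w)$. The
function $G-u$ is holomorphic on $\Omega^m$, and its $L^2$ norm is at most
$1+M\le 2M$ because $\varphi\le0$. Hence
$$
|G(W)-u(W)|\le2k^{m/2}M.
$$
On $B^m$ the function $u$ is itself holomorphic and $\varphi\le-mpa$. Hence
$$
|u(W)|^2\le|B|^{-m}\int_{B^m}|u|^2\le|B|^{-m}e^{-mpa}M^2=k^mM^2.
$$
Since $G(W)=f(w)^m$, these two estimates give
$$
|f(w)|^{2m}\le9k^mM^2=9Cm^3\,(ke^{p\varepsilon})^m.
$$
Take $m$-th roots and let $m\to\infty$. We obtain
$$
|f(w)|^2\le ke^{p\varepsilon}=k\,(k|B|)^{-\varepsilon/a},
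$$
and the supremum over $f$ is the first inequality in (\ref{eq:key}). The
second follows from $x^{1-\theta}y^\theta\le(1-\theta)x+\theta y$ with
$\theta=\varepsilon/a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Definition \ref{def:Holder} with $\gamma=1$ provides $b,c>0$ such that
\begin{equation}\label{eq:inclusion}
\{-\rho_t>b|t-s|^\alpha\}\subset\Omega_s\quad\text{whenever }|t-s|\le c.
\end{equation}
In particular, a closed ball in $\Omega_t$ lies in $\Omega_s$ for all $s$ near
$t$, so ${\mathcal D}$ is open. Since $S$ is compact and $\rho_t(z)$ is
negative and continuous on ${\mathcal D}$, there are $r,a>0$ such that
$$
B(w,r)\subset\{\rho_t\le-a\}\quad\text{for all }(w,t)\in S.
$$
Let $V$ be the volume of a ball of radius $r$.

Let $t\ne s$ and $z,w\in S_t\cap S_s$. Set
$$
\varepsilon=2b|t-s|^\alpha,\qquad D=\Omega_t\cap\Omega_s.
$$
Suppose first that $|t-s|\le c$ and $\varepsilon<a$. By (\ref{eq:inclusion}),
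$D$ contains both $\{\rho_t\le-\varepsilon\}$ and
$\{\rho_s\le-\varepsilon\}$. Proposition \ref{prop:key}, applied at $z$ and at
$w$, and Lemma \ref{lm:offdiagonal} yield
$$
|K_D(z,w)-K_\tau(z,w)|\le\frac{\varepsilon}{aV},\qquad\tau=t,s.
$$
Therefore
$$
|K_t(z,w)-K_s(z,w)|\le\frac{4b}{aV}\,|t-s|^\alpha.
$$
In the remaining case $|t-s|^\alpha\ge\min\{c^\alpha,a/(2b)\}$, and it is
enough to note that
$|K_\tau(z,w)|\le K_\tau(z,z)^{1/2}K_\tau(w,w)^{1/2}\le1/V$ for $\tau=t,s$.
\end{proof}

\begin{remark}
For $0<\alpha\le1$ the order $\alpha$ cannot be improved. The discs
$\Omega_t=\{|z|<1+|t|^\alpha\}\subset{\mathbb C}$ satisfy the hypotheses with
$\rho_t=|z|-1-|t|^\alpha$ and $b_\gamma=\gamma+1$, while
$K_t(0,0)=\pi^{-1}(1+|t|^\alpha)^{-2}$.
\end{remark}

\end{document}
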